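\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The $L_p$ Minkowski problem for the principal frequency with negative exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 35P15, 49Q10}
\keywords{Minkowski problem, Dirichlet eigenvalue, Convex body}
\begin{document}

\begin{abstract}
We solve the $L_p$ Minkowski problem for the first Dirichlet eigenvalue when $-2<p<0$, for every measure which is not concentrated on a great subsphere. This gives necessary and sufficient conditions for even measures and for discrete measures. The exponent $-2$ is sharp: for each $p\le -2$ we construct an even measure, not concentrated on a great subsphere, which admits no solution with the origin in its interior. Below this threshold existence persists under a growth condition near the subspheres of positive mass, and in particular for all integrable densities.
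\end{abstract}
\maketitle

\section{Introduction}

Minkowski asked which measures on the sphere occur as the first variation of the volume of a convex body. Jerison posed and solved the same question for electrostatic capacity \cite{JerisonCap} and for the first Dirichlet eigenvalue \cite{JerisonDirect}. Let $K\subset\R^n$, $n\ge2$, be a convex body with support function $h_K$ and outer normal $\nu$. Let $\lambda(K)$ be its first Dirichlet eigenvalue and $u$ the positive eigenfunction with $\int_K u^2=1$. The first variation of $\lambda$ is represented by the measure
\[ m_K(U)=\int_{\nu^{-1}(U)}|\nabla u|^2\,d\mathcal H^{n-1},\qquad U\subset\Sp^{n-1}. \]
Given $p\in\R$ and a finite Borel measure $\mu$ on $\Sp^{n-1}$, the $L_p$ Minkowski problem for the principal frequency asks for a convex body $K$ containing the origin such that
\begin{equation}\label{problem}
h_K^{1-p}\,dm_K=d\mu .
\end{equation}

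For the volume, the $L_p$ problem was introduced by Lutwak \cite{Lutwak}, and the range $p\le0$ is its most difficult part. Even measures at $p=0$ must satisfy the subspace concentration condition \cite{BLYZ}. For $-n<p<0$, Chou--Wang \cite{ChouWang} and Bianchi--B\"or\"oczky--Colesanti--Yang \cite{BBCY} proved existence for densities with suitable bounds or integrability. Zhu treated discrete measures in general position \cite{Zhu}. There is an obstruction at $p=-n$ \cite{ChouWang}, and Guang--Li--Wang solved the problem for $p<-n$ when the density lies between two positive constants \cite{GLW}.

For the eigenvalue, the case $p=1$ of \eqref{problem} is Jerison's theorem, with uniqueness due to Colesanti \cite{Colesanti}. The problems for capacity and torsion with $p>1$ were solved by Zou--Xiong \cite{ZouXiong} and Chen--Dai \cite{ChenDai}. The logarithmic case $p=0$ for variational functionals has been studied by Crasta--Fragal\`a \cite{CF} and Liu--Lu--Sun \cite{LLS}. We know of no existence result for \eqref{problem} with $p<0$. Our aim is to show that here the eigenvalue behaves much better than the volume, down to an explicit exponent which does not depend on the dimension. We call $\mu$ \emph{spanning} if it is not concentrated on a great subsphere.

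\begin{theorem}\label{maintheorem}
Let $-2<p<0$ and let $\mu$ be a finite Borel measure on $\Sp^{n-1}$.
\begin{enumerate}
\item If $\mu$ is spanning, then \eqref{problem} has a solution.
\item If $\mu$ is even, then \eqref{problem} has an origin-symmetric solution if and only if $\mu$ is spanning.
\item If $\mu$ has finite support, then \eqref{problem} has a solution with the origin in its interior if and only if $\mu$ is not concentrated on a closed hemisphere.
\end{enumerate}
\end{theorem}

In particular, no subspace concentration, integrability or general position hypothesis is needed. The range of exponents cannot be extended downwards, even if a constant factor is allowed.

\begin{theorem}\label{sharp}
For every $n\ge2$ and $p\le-2$ there is an even spanning measure $\mu$ such that $h_K^{1-p}\,dm_K=c\,d\mu$ holds for no $c>0$ and no convex body $K$ with the origin in its interior.
\end{theorem}

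The threshold comes from the behaviour of $\lambda$ under affine stretching. A sequence of bodies with $\lambda=1$ cannot collapse, and can only degenerate towards a cylinder over a body in some subspace $E$. Cutting the cylinder at length $L$ raises the eigenvalue by a multiple of $L^{-2}$. It also makes the part of $\mu$ outside $E$ visible, with weight at least of order $L^{p}$. Comparing the two effects gives the following result, which covers all negative exponents. For a subspace $E$ we write $\mu(E)=\mu(E\cap\Sp^{n-1})$.

\begin{theorem}\label{general}
Let $p<0$ and let $\mu$ be a non-zero finite Borel measure on $\Sp^{n-1}$. Suppose that every proper linear subspace $E$ with $\mu(E)>0$ satisfies
\begin{equation}\label{growth}
\limsup_{L\to\infty}\;L^2\int_{\Sp^{n-1}\setminus E}\big(1+L\dist(\theta,E)\big)^{p}\,d\mu(\theta)=\infty .
\end{equation}
Then there are a convex body $K$ containing the origin and $c>0$ with $h_K^{1-p}\,dm_K=c\,d\mu$, and one can take $c=1$ if $p\ne-2$. If $\mu$ is even, $K$ can be chosen origin-symmetric. If $\mu$ has finite support and is not concentrated on a closed hemisphere, $K$ can be chosen to be a polytope with the origin in its interior.
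\end{theorem}

The left side of \eqref{problem} is invariant under dilations when $p=-2$, so the constant is necessary there. \Cref{general} applies to every non-negative integrable density that is not zero almost everywhere (\cref{densities}). We do not address uniqueness, and we do not characterize the solvable measures when $p\le-2$.

The existence proof is a max-min argument, in which the minimum over the position of the origin is taken as in \cite{ChouWang}. The first variation is computed in \cref{sec:entropy}, degenerating sequences are excluded in \cref{sec:orbit}, and \cref{maintheorem,general} are deduced in \cref{sec:existence}. \Cref{sharp} rests on the first variation of $\lambda$ in the affine orbit, which is the energy tensor $\int\nabla u\otimes\nabla u$. Isotropy of this tensor characterizes the Faber--Krahn position \cite{FP}. In \cref{sec:planar} we use it to show that a solution for a certain planar measure would have to be a long strip with too little energy along its axis. \Cref{sec:construction} extends the example to all dimensions.

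\subsection*{AI Disclosure.} This paper was produced by an AI system.

\section{Notation and preliminary results}

A convex body is a compact convex set with non-empty interior. We write $B$ for the unit ball and $P_E$ for the orthogonal projection onto a subspace $E$. Let $\Omega\subset\Sp^{n-1}$ be closed and not contained in a closed hemisphere. The Wulff shape of $h\in C(\Omega)$ is the compact convex set
\[ [h]_\Omega=\{x\in\R^n: x\cdot\theta\le h(\theta)\text{ for all }\theta\in\Omega\}. \]
If $K=[h]_\Omega$ is a convex body, then $h_K\le h$ on $\Omega$ and $K=[h_K]_\Omega$. By Aleksandrov's lemma \cite[Section 7.5]{Schneider}, the surface area measure of $K$ is concentrated on $\{\theta\in\Omega:h_K(\theta)=h(\theta)\}$. The same is true of $m_K$, which is absolutely continuous with respect to it.

The eigenvalue is continuous on convex bodies, translation invariant, homogeneous of degree $-2$ and strictly decreasing under inclusion. Separating variables, and applying the Poincar\'e inequality on slices parallel to $E$, gives
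\begin{equation}\label{product}
\lambda(K'\times K'')=\lambda(K')+\lambda(K''),\qquad \lambda(P_EK)\le\lambda(K).
\end{equation}
If all chords of $K$ parallel to the unit vector $v$ have length at most $\ell$, then in the same way
\begin{equation}\label{chord}
\int_K(\partial_vu)^2\ge\pi^2/\ell^2 .
\end{equation}
We use the following results of Jerison \cite{JerisonDirect} and Brascamp--Lieb \cite{BL}; see also \cite{Colesanti}.

\begin{theorem}\label{jerison}
The measure $m_K$ is finite and depends weakly continuously on the convex body $K$. For convex bodies $K$ and $Q$,
\[ \frac{d}{dt}\bigg|_{t=0^+}\lambda(K+tQ)=-\int h_Q\,dm_K,\qquad \lambda(K+Q)^{-1/2}\ge\lambda(K)^{-1/2}+\lambda(Q)^{-1/2}. \]
\end{theorem}

By homogeneity and translation invariance, it follows that $m_{tK}=t^{-3}m_K$ and
\begin{equation}\label{minkowski}
\int h_K\,dm_K=2\lambda(K),\qquad\int\theta\,dm_K=0,\qquad \int h_Q\,dm_K\ge2\lambda(K)^{3/2}\lambda(Q)^{-1/2}.
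\end{equation}
The derivative of $\lambda$ along linear maps is described by a Rellich identity, which also appears in \cite{FP}.

\begin{lemma}\label{rellich}
The energy tensor $\Theta=\int_K\nabla u\otimes\nabla u$ satisfies
\[ 2\Theta=\int_{\partial K}|\nabla u|^2\,x\otimes\nu\,d\mathcal H^{n-1}. \]
\end{lemma}
\begin{proof}
Since $K$ is convex, $u\in H^2(K)$ \cite[Chapter 3]{Grisvard}. For a matrix $A$, the vector field
\[ (|\nabla u|^2-\lambda u^2)Ax-2(Ax\cdot\nabla u)\nabla u \]
has divergence $(|\nabla u|^2-\lambda u^2)\operatorname{tr}A-2A\nabla u\cdot\nabla u$. Its normal component on $\partial K$ is $-|\nabla u|^2Ax\cdot\nu$. Now integrate, using $\int|\nabla u|^2=\lambda\int u^2$.
\end{proof}

\begin{lemma}\label{support}
The measure $m_K$ is not concentrated on a closed hemisphere, and $K=[h_K]_{\supp m_K}$.
\end{lemma}
\begin{proof}
Suppose $m_K$ is concentrated on $\{\theta\cdot v\ge0\}$. Its barycentre vanishes, so it is concentrated on $v^\perp$. \Cref{rellich} then gives $\Theta v=0$, contrary to \eqref{chord}. Next, the body $Q=[h_K]_{\supp m_K}$ contains $K$ and has $h_Q=h_K$ on $\supp m_K$. So \eqref{minkowski} gives $\lambda(Q)\ge\lambda(K)$, which forces $Q=K$.
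\end{proof}

\section{The entropy and its first variation}\label{sec:entropy}

In this section and the next, $p<0$ and $\mu$ is spanning. With the convention $0^p=\infty$, define
\[ \Psi_K(x)=\int\big(h_K(\theta)-x\cdot\theta\big)^p\,d\mu(\theta),\qquad J(K)=\inf_{x\in K}\Psi_K(x),\qquad Z(K)=\lambda(K)^{p/2}J(K). \]
The entropy $Z$ is positive, finite, and invariant under translations and dilations. The infimum may be attained on $\partial K$, so we first record the optimality condition.

\begin{lemma}\label{centre}
The function $\Psi_K$ has a unique minimum point $x_K\in K$. If $x_K=0$, then $h_K>0$ $\mu$-almost everywhere, $\int h_K^{p-1}d\mu<\infty$, and
\begin{equation}\label{optimal}
\int h_K^{p-1}\,x\cdot\theta\,d\mu\ge0\qquad\text{for all }x\in K.
\end{equation}
\end{lemma}
\begin{proof}
$\Psi_K$ is finite in the interior of $K$ and lower semicontinuous by Fatou's lemma. Since $\mu$ is spanning, it is strictly convex where it is finite. This proves the first claim.

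Let $x_K=0$ and $h=h_K$. Then $h>0$ $\mu$-almost everywhere because $\Psi_K(0)<\infty$. Suppose $x+rB\subset K$ with $r>0$. The quotients $s^{-1}\big((h-sx\cdot\theta)^p-h^p\big)$, $0<s\le1$, are integrable with non-negative integral, and they decrease to $|p|h^{p-1}x\cdot\theta$ as $s\downarrow0$. By monotone convergence this limit is integrable with non-negative integral. Where $h\le r/2$ we have $x\cdot\theta\le-r/2$, so $h^{p-1}$ is integrable. Finally \eqref{optimal} extends from the interior to $K$ by continuity.
\end{proof}

\begin{defn}\label{classes}
An admissible class is a family $\mathcal K$ of convex bodies, together with a set of normals $\Omega$, of one of the following kinds.
\begin{enumerate}
\item[(a)] $\Omega=\Sp^{n-1}$, and $\mathcal K$ consists of all convex bodies.
\item[(b)] $\mu$ is even, $\Omega=\Sp^{n-1}$, and $\mathcal K$ consists of the origin-symmetric convex bodies.
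\item[(c)] $\Omega=\supp\mu$ is finite and not contained in a closed hemisphere, and $\mathcal K$ consists of the convex bodies with $K=[h_K]_\Omega$.
\end{enumerate}
\end{defn}

Classes (a) and (c) are translation invariant. In class (b), uniqueness gives $x_K=0$.

\begin{proposition}\label{euler}
Suppose $K$ maximizes $Z$ in an admissible class and $x_K=0$. Then
\[ h_K^{1-p}\,dm_K=\frac{2\lambda(K)}{J(K)}\,d\mu . \]
\end{proposition}
\begin{proof}
Write $h=h_K$ and $\lambda=\lambda(K)$. Let $g\in C(\Sp^{n-1})$, even in case (b), and set $h_t=(1+tg)h$ and $K_t=[h_t]_\Omega$. Since $h\ge0$,
\begin{equation}\label{sandwich}
(1-|t|\|g\|_\infty)K\subset K_t\subset(1+|t|\|g\|_\infty)K .
\end{equation}
So for small $|t|$ the body $K_t$ belongs to $\mathcal K$, and $K_t\to K$ as $t\to0$.

The eigenvalue is estimated by Aleksandrov's argument. Put $\lambda_t=\lambda(K_t)$. We have $h_{K_t}=h_t$ almost everywhere for $m_{K_t}$, so \eqref{minkowski} gives
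\[ 2\lambda_t=\int h\,dm_{K_t}+t\int gh\,dm_{K_t}\ge2\lambda_t^{3/2}\lambda^{-1/2}+t\int gh\,dm_{K_t}. \]
By weak continuity,
\begin{equation}\label{varlambda}
\lambda_t\le\lambda-t\int gh\,dm_K+o(t).
\end{equation}

Now let $x_t=x_{K_t}$. Maximality of $K$ gives $\limsup_{t\to0}J(K_t)\le J(K)$. By Fatou's lemma every limit point $x$ of $x_t$ satisfies $\Psi_K(x)\le J(K)$, and hence $x_t\to0$. Using $h_{K_t}\le h_t$ on $\Omega$ and the convexity of $s\mapsto s^p$,
\[ J(K_t)\ge\int(h_t-x_t\cdot\theta)^p\,d\mu\ge\int h_t^p\,d\mu+|p|\int h_t^{p-1}\,x_t\cdot\theta\,d\mu . \]
Since $h^{p-1}$ is integrable, the last integral equals $\int h^{p-1}x_t\cdot\theta\,d\mu+O(|t||x_t|)$. By \eqref{sandwich}, $x_t$ is a positive multiple of a point of $K$, so \eqref{optimal} applies. Therefore
\begin{equation}\label{varJ}
J(K_t)\ge J(K)+pt\int gh^p\,d\mu+o(t).
\end{equation}
As $p<0$, \eqref{varlambda} and \eqref{varJ} combine to give
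\[ 0\ge\log\frac{Z(K_t)}{Z(K)}\ge pt\left(\frac1{J(K)}\int gh^p\,d\mu-\frac1{2\lambda}\int gh\,dm_K\right)+o(t). \]
Both signs of $t$ are allowed, so the bracket vanishes. In case (b) the two measures are even, and even test functions suffice. Thus $h\,dm_K=2\lambda J(K)^{-1}h^p\,d\mu$. Multiplying by $h^{-p}$ and using $\mu(\{h=0\})=0$ proves the claim.
\end{proof}

\section{Degeneration in the affine orbit}\label{sec:orbit}

For a subspace $E\neq\{0\}$ and a convex body $K'$ in $E$, let
\[ J_E(K')=\inf_{x\in K'}\int_{E\cap\Sp^{n-1}}\big(h_{K'}(\theta)-x\cdot\theta\big)^p\,d\mu(\theta). \]
The next lemma attaches a limit cylinder to any sequence with fixed eigenvalue. The subspace $E$ is the set of directions in which the width stays bounded. It may be smaller than the limit of the spans of the short axes.

\begin{lemma}\label{cylinder}
Let $K_j$ be bodies in an admissible class with $\lambda(K_j)=1$ and $\liminf J(K_j)>0$. After passing to a subsequence and translating, there are a subspace $E$ with $\mu(E)>0$ and a convex body $K'$ in $E$ such that
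\begin{enumerate}
\item $P_EK_j\to K'$ and $\lambda(K')\le1$;
\item $\limsup J(K_j)\le J_E(K')$;
\item $K'=\{x\in E:x\cdot\theta\le h_{K'}(\theta)\text{ for all }\theta\in\Omega\cap E\}$.
\end{enumerate}
In case (b) no translation is needed and $K'$ is origin-symmetric.
\end{lemma}
\begin{proof}
By John's theorem we may translate so that $A_jB\subset K_j\subset nA_jB$, with $A_j$ symmetric and positive definite. Then $h_j=h_{K_j}$ satisfies $|A_j\theta|\le h_j(\theta)\le n|A_j\theta|$. By \eqref{chord} every width of $K_j$ is at least $\pi$, so $h_j\ge\pi/(2n)$ on $\Sp^{n-1}$.

Among all subsequences, choose one for which the subspace
\[ E=\{y\in\R^n:\sup_j|A_jy|<\infty\} \]
has the largest dimension. Then $h_j(\theta)\to\infty$ for every $\theta\notin E$, since otherwise a further subsequence would enlarge $E$. If $\mu(E)=0$, dominated convergence gives $J(K_j)\le\Psi_{K_j}(0)\to0$. Hence $\mu(E)>0$. The support functions $h_j|_E$ of $P_EK_j$ are bounded above and below on $E\cap\Sp^{n-1}$. So Blaschke's selection theorem and \eqref{product} give (1).

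For (2), fix $x\in K'$ and $\eta\in(0,1)$, and choose $y_j\in K_j$ with $P_Ey_j\to x$. The points $x_j=(1-\eta)y_j$ lie in $K_j$, and
\[ h_j(\theta)-x_j\cdot\theta=(1-\eta)\big(h_j(\theta)-y_j\cdot\theta\big)+\eta h_j(\theta)\ge\eta h_j(\theta)\ge\frac{\eta\pi}{2n}. \]
The left side tends to infinity off $E$. On $E$ its limit is at least $(1-\eta)(h_{K'}(\theta)-x\cdot\theta)$. By dominated convergence,
\[ \limsup J(K_j)\le(1-\eta)^p\int_{E\cap\Sp^{n-1}}(h_{K'}-x\cdot\theta)^p\,d\mu . \]
Let $\eta\to0$ and take the infimum over $x$.

Statement (3) is trivial if $\Omega=\Sp^{n-1}$. If $\Omega$ is finite, let $x$ belong to the right side of (3) and let $\eta\in(0,1)$. For large $j$, the point $(1-\eta)x$ satisfies all of the finitely many inequalities which define $K_j$. It therefore lies in $P_EK_j$, and so $x\in K'$. The opposite inclusion is clear.
\end{proof}

\begin{proposition}\label{attained}
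If $\mu$ satisfies the hypothesis of \cref{general}, then $Z$ attains its maximum in every admissible class.
\end{proposition}
\begin{proof}
Let $M=\sup_{\mathcal K}Z>0$ and apply \cref{cylinder} to a maximizing sequence with $\lambda(K_j)=1$. This gives $M\le J_E(K')<\infty$. If $E=\R^n$, then $K'\in\mathcal K$ and $\lambda(K')=1$, so $K'$ is a maximizer.

Suppose $E\ne\R^n$. Below, $C$ denotes positive constants independent of $L\ge1$. We cut off the limit cylinder by setting
\[ Q_L=K'+L(B\cap E^\perp),\qquad K_L=[h_{Q_L}]_\Omega\in\mathcal K . \]
Then $Q_L\subset K_L$, and $h_{K_L}=h_{Q_L}$ on $\Omega$. By \eqref{product},
\[ \lambda(K_L)\le\lambda(Q_L)\le1+CL^{-2}. \]
\Cref{cylinder}(3) gives $P_EK_L=K'$. Also $K_L\subset CLB$, because $\Omega$ is not contained in a closed hemisphere. Hence for $x\in K_L$ and $\theta\in\Omega$,
\[ h_{K_L}(\theta)-x\cdot\theta\le C\big(1+L\dist(\theta,E)\big), \]
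while for $\theta\in\Omega\cap E$ the left side equals $h_{K'}(\theta)-P_Ex\cdot\theta$. Let $G(L)$ be the integral in \eqref{growth}. Splitting $\Psi_{K_L}(x)$ into the parts on and off $E$ gives $J(K_L)\ge J_E(K')+C^{-1}G(L)$. Thus
\[ Z(K_L)\ge\big(1+CL^{-2}\big)^{p/2}\big(M+C^{-1}G(L)\big). \]
Since $\mu(E)>0$, there is a sequence $L\to\infty$ along which $L^2G(L)\to\infty$. The right side exceeds $M$ for large $L$ in this sequence, which is a contradiction.
\end{proof}

\section{Existence of solutions}\label{sec:existence}

\begin{proof}[Proof of \cref{general}]
The hypothesis implies that $\mu$ is spanning. By \cref{attained} there is a maximizer $K$ in class (a), and we translate it so that $x_K=0$. \Cref{euler} gives $h_K^{1-p}dm_K=c\,d\mu$. Replacing $K$ by $tK$ multiplies the left side by $t^{-2-p}$, so we can arrange $c=1$ if $p\ne-2$.

For even $\mu$ we use class (b). For a finitely supported $\mu$ which is not concentrated on a closed hemisphere we use class (c). There \cref{centre} gives $h_K>0$ on $\Omega$, so the polytope $K=[h_K]_\Omega$ has the origin in its interior.
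\end{proof}

\begin{proof}[Proof of \cref{maintheorem}]
Let $\mu$ be spanning and $E\ne\R^n$. The integral in \eqref{growth} is at least $(1+L)^p\mu(\Sp^{n-1}\setminus E)$, so \eqref{growth} holds when $p>-2$. The existence statements now follow from \cref{general}. Conversely, if a solution has the origin in its interior, then $\mu$ and $m_K$ have the same null sets. By \cref{support}, $\mu$ is not concentrated on a closed hemisphere.
\end{proof}

\begin{corollary}\label{densities}
Let $p<0$ and let $\mu\ne0$ vanish on all great subspheres, for instance $d\mu=f\,d\theta$ with $0\le f\in L^1(\Sp^{n-1})$. Then \eqref{problem} has a solution, up to a constant factor if $p=-2$. If $d\mu=f\,d\theta$ with $\inf f>0$ and $p\le2-n$, then the origin is an interior point of every solution.
\end{corollary}
\begin{proof}
The hypothesis of \cref{general} is vacuous. For the last claim, the equation gives $\int h_K^{p-1}d\mu<\infty$. If $h_K(\theta_0)=0$, then $h_K(\theta)\le C|\theta-\theta_0|$, and this integral diverges because $1-p\ge n-1$.
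\end{proof}

\section{Geometry of planar solutions}\label{sec:planar}

In this section $n=2$ and $q=-p>2$. For $\varepsilon>0$ we consider the even measure
\[ \mu_\varepsilon=\delta_{e_2}+\delta_{-e_2}+\varepsilon|\theta_1|\,d\theta\qquad\text{on }\Sp^1 . \]
By a solution we mean a convex body $K$, with the origin in its interior and support function $h$, such that
\begin{equation}\label{planar}
dm_K=c\,h^{-q-1}\,d\mu_\varepsilon\qquad\text{for some }c>0 .
\end{equation}
We first show that the origin is uniformly far from the boundary, in an affine invariant sense.

\begin{lemma}\label{balanced}
There is $M=M(q)\ge1$ such that every solution, for every $\varepsilon>0$, satisfies $-K\subset MK$.
\end{lemma}
\begin{proof}
Suppose $K_j$ are solutions, with parameters $\varepsilon_j$, for which the best such constant tends to infinity. By John's theorem $K_j=A_j\tilde K_j$, where $A_j$ is linear and $\tilde K_j$ contains a unit disc and lies in a disc of radius $2$. Composing $A_j$ with a rotation, we may assume that $T_j=A_j^{-T}$ preserves the line $\R e_2$. Along a subsequence, $\tilde K_j\to\tilde K$ and $\hat T_j=T_j/\|T_j\|\to\hat T\ne0$. Let $\tilde h_j$ and $\tilde h$ be the support functions. The origin lies on $\partial\tilde K$, so $N=\{\tilde h=0\}\subset\Sp^1$ is a non-empty closed arc, possibly a point, of length less than $\pi$.

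By \eqref{minkowski} and \eqref{planar}, $\int\theta\,h_{K_j}^{-q-1}d\mu_{\varepsilon_j}=0$. Substituting $\theta=T_j\phi/|T_j\phi|$ turns this into
\begin{equation}\label{centred}
a_j\big(\tilde h_j(e_2)^{-q-1}-\tilde h_j(-e_2)^{-q-1}\big)e_2+\int_{\Sp^1}\phi\,\tilde h_j^{-q-1}\rho_j\,d\phi=0,\qquad\rho_j=|\phi_1|\,|\hat T_j\phi|^{q-3},
\end{equation}
for some $a_j>0$. There are unit vectors $v_j$ with $|\phi\cdot v_j|\le|\hat T_j\phi|\le1$. Since $q-3>-1$, the integrals $\int\rho_j$ are bounded. So the mass of $\tilde h_j^{-q-1}\rho_j\,d\phi$ outside any neighbourhood of $N$ stays bounded. On the other hand, $\tilde h(\phi)\le4|\phi-\phi_0|$ for $\phi_0\in N$, and $\lim\rho_j$ vanishes at $\phi_0$ to order at most $\max\{1,q-2\}<q$. By Fatou's lemma the mass in every neighbourhood of $N$ tends to infinity.

If $N$ contains neither $e_2$ nor $-e_2$, then $\phi_1$ has a fixed sign and is bounded away from zero near $N$. The first component of \eqref{centred} then fails for large $j$. Otherwise $N$ contains exactly one of $\pm e_2$. Let $z$ be an interior point of $\tilde K$, so that $z\cdot\phi<0$ on $N$. For large $j$ both terms of \eqref{centred} have negative inner product with $z$, which is again impossible.
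\end{proof}

Normalize a solution by $\lambda(K)=1$. Then $h\,dm_K$ has total mass $2$, and the energy tensor $\Theta$ has trace $1$. Let $\beta\in(0,1)$ be the fraction of $h\,dm_K$ carried by its absolutely continuous part, and let $\varpi$ be the probability measure proportional to $h^{-q}|\theta_1|\,d\theta$. Comparing with the atom at $e_2$ gives
\begin{equation}\label{beta}
\beta\le\varepsilon\,h(e_2)^q\int_{\Sp^1}h^{-q}|\theta_1|\,d\theta .
\end{equation}

\begin{lemma}\label{column}
A solution with $\lambda(K)=1$ satisfies
\[ \Theta e_1=\frac{\beta}{q}\int\big(2e_1+(q-3)\theta_1\theta\big)\,d\varpi(\theta). \]
In particular $\Theta_{11}\le\beta$.
\end{lemma}
\begin{proof}
By \cref{rellich}, $2\Theta e_1=\int_{\partial K}|\nabla u|^2\nu_1\,x$. The two horizontal edges do not contribute. Away from $\pm e_2$ the measure $m_K$ is absolutely continuous, and for almost every $\theta$ the only boundary point with normal $\theta$ is $Dh(\theta)$. Here $h$ is extended to $\R^2$ with degree one. Thus
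\[ 2\Theta e_1=c\varepsilon\int_{\Sp^1}h^{-q-1}\,\theta_1|\theta_1|\,Dh\,d\theta . \]
The function $F(y)=h(y)^{-q}\,y_1|y_1|\,|y|^{q-3}$ is locally Lipschitz on $\R^2\setminus\{0\}$ and homogeneous of degree $-1$. The divergence theorem on an annulus gives $\int_{\Sp^1}DF\,d\theta=0$, that is,
\[ q\int_{\Sp^1}h^{-q-1}\theta_1|\theta_1|\,Dh\,d\theta=\int_{\Sp^1}h^{-q}|\theta_1|\big(2e_1+(q-3)\theta_1\theta\big)\,d\theta . \]
The formula follows since $c\varepsilon\int h^{-q}|\theta_1|\,d\theta=2\beta$. The last claim holds because $2+(q-3)\theta_1^2\le q$.
\end{proof}

\begin{proposition}\label{nosolution}
For every $q>2$ there is $\varepsilon_0>0$ such that \eqref{planar} has no solution when $0<\varepsilon<\varepsilon_0$.
\end{proposition}
\begin{proof}
Suppose there are solutions with $\lambda(K)=1$ for a sequence $\varepsilon\to0$. We omit the index and pass to subsequences freely. The constants $C>0$ depend only on $q$.

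\textit{Step 1: The shape of $K$.} Let $Rv$, with $|v|=1$, be a point of $K$ farthest from the origin, and let $\omega$ be a unit vector orthogonal to $v$. Put $b=\max_K|x\cdot\omega|\le R$. If $sv+t\omega\in K$, then $-sv/M\in K$ by \cref{balanced}, and a convex combination of these points is $t\omega/(1+M)$. So $K$ contains a right triangle with both legs at least $b/(1+M)$. Since $\lambda(K)=1$, this gives $b\le C$. Every width of $K$ is at least $\pi$, so \cref{balanced} also gives $h\ge\pi/(1+M)$ and $h(\theta)\ge R|\theta\cdot v|/M$. Therefore
\begin{equation}\label{shape}
C^{-1}\big(1+R|\theta\cdot v|\big)\le h(\theta)\le C\big(1+R|\theta\cdot v|\big).
\end{equation}
By \eqref{chord} and \cref{column},
\begin{equation}\label{lower}
\frac{\pi^2}{4R^2}\le\Theta_{11}\le\beta .
\end{equation}
As \eqref{beta} gives $\beta\le C\varepsilon R^q$, it follows that $R\to\infty$.

\textit{Step 2: The energy tensor is asymptotically $\omega\otimes\omega$.} Let $\ell\ge\pi$ be the length of the longest chord parallel to $\omega$. One of the points $0$ and $Rv$ is at distance at least $R/2$ from the line of this chord. For small $\eta>0$, the triangle spanned by that point and the chord contains a rectangle with sides $\ell-2\eta b$ and $\eta R/2$. Hence
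\[ 1\le\frac{\pi^2}{(\ell-2\eta b)^2}+\frac{4\pi^2}{\eta^2R^2}. \]
Letting $R\to\infty$ and then $\eta\to0$ shows that $\ell\to\pi$. By \eqref{chord}, $\Theta(\omega,\omega)\to1$. Since $\Theta$ is non-negative with trace $1$, we obtain $\Theta-\omega\otimes\omega\to0$.

\textit{Step 3: $\beta\to0$.} By \eqref{shape}, the arcs $\{|\theta\cdot v|\le1/R\}$ contribute at least $C^{-1}R^{-2}$ to $\int h^{-q}|\theta_1|\,d\theta$. For fixed $\eta>0$, the set $\{|\theta\cdot v|\ge\eta\}$ contributes at most $C(\eta R)^{-q}$. Since $q>2$, the measure $\varpi$ concentrates at $\pm\omega$. Let $\bar\beta$, $\bar v$ and $\bar\omega$ be the limits of $\beta$, $v$ and $\omega$. \Cref{column} and Step 2 give
\[ \bar\omega_1\bar\omega=\frac{\bar\beta}{q}\big(2e_1+(q-3)\bar\omega_1\bar\omega\big). \]
The inner product with $\bar\omega$ gives $\bar\omega_1=\bar\beta\,\frac{q-1}{q}\,\bar\omega_1$. So $\bar\omega_1=0$ and $|\bar v_1|=1$. The inner product with $\bar v$ now gives $\bar\beta=0$.

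\textit{Step 4: The strip is horizontal up to an angle $C/R$.} By \cref{rellich}, $2\Theta(\omega,\omega)\le b\,m_K(\Sp^1)$, so the total mass of $m_K$ is bounded below. Its absolutely continuous part has mass at most $C\beta\to0$. Its atoms have total mass at most $2/\min h(\pm e_2)$. Together with \cref{balanced}, this shows that $h(\pm e_2)\le C$. By \eqref{shape}, $|\omega_1|=|v_2|\le C/R$.

\textit{Step 5: The contradiction.} We now have $|\theta_1|\le|\theta\cdot v|+|\omega_1|\le Ch(\theta)/R$. Using \eqref{beta}, \eqref{shape} and $q>2$,
\[ \beta\le\frac{C\varepsilon}{R}\int_{\Sp^1}\big(1+R|\theta\cdot v|\big)^{1-q}\,d\theta\le\frac{C\varepsilon}{R^2}. \]
For small $\varepsilon$ this contradicts \eqref{lower}.
\end{proof}

\begin{remark}
The only proper subspace of positive $\mu_\varepsilon$-measure is $E=\R e_2$. For this subspace, the expression in \eqref{growth} has a finite positive limit. So the factor $L^2$ in \cref{general} cannot be replaced by any function of faster growth. For this purpose note that a solution for $\mu_\varepsilon$ cannot have the origin on its boundary either, since $\int h^{-q-1}d\mu_\varepsilon$ would then diverge.
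\end{remark}

\section{Construction of measures with no solution}\label{sec:construction}

The higher dimensional examples are supported on a union of orthogonal subspaces, which forces every solution to be a product.

\begin{proof}[Proof of \cref{sharp}]
Let $p<-2$ and take $\varepsilon$ as in \cref{nosolution}. Regard $\mu_\varepsilon$ as a measure on the unit circle of $\R^2\times\{0\}$, and put
\[ \mu=\mu_\varepsilon+\sum_{i=3}^n(\delta_{e_i}+\delta_{-e_i}). \]
This measure is even and spanning. Suppose $h_K^{1-p}dm_K=c\,d\mu$, with the origin in the interior of $K$. Then $\supp m_K=\supp\mu$. By \cref{support}, $K$ is the product of a planar convex body $K'$ and $n-2$ intervals. The normalized eigenfunction of $K$ is the product of the normalized eigenfunctions of the factors. So $m_K$ and $h_K$ restrict to $m_{K'}$ and $h_{K'}$ on the circle. Thus $K'$ solves \eqref{planar}, contrary to \cref{nosolution}.

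For $p=-2$ take $\mu=\sum_{i=1}^ni\,(\delta_{e_i}+\delta_{-e_i})$. By the same argument, a solution is a box $\prod_i[-a_i^-,a_i^+]$. A direct computation gives
\[ h_K(\pm e_i)^3\,m_K(\{\pm e_i\})=2\pi^2\left(\frac{a_i^\pm}{a_i^++a_i^-}\right)^3 . \]
Since $\mu$ is even, $a_i^+=a_i^-$, and all of these numbers equal $\pi^2/4$. So $h_K^3\,dm_K$ is not a multiple of $\mu$.
\end{proof}

Combining this with \cref{maintheorem} identifies the exact range of negative exponents for the even problem.

\begin{corollary}
Let $n\ge2$ and $p<0$. Equation \eqref{problem} has an origin-symmetric solution, up to a constant factor, for every even spanning measure if and only if $p>-2$.
\end{corollary}

\end{document}
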